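\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Den}{Den}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}

\title{The central order of vanishing of Siegel series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siegel series are the local factors of the nonsingular Fourier coefficients of Siegel Eisenstein series. A Siegel series whose functional equation has sign $-1$ vanishes at the center, and by work of Gross--Keating and Li--Zhang its derivative there is an intersection number. The zero is known to be simple when the intersection is proper. This paper determines its order in general, for quadratic and unramified Hermitian lattices of any rank over a $p$-adic field with $p$ odd. The order is $1$ or $3$, except for one kind of quadratic lattice with residue field $\mathbb F_5$, whose Siegel series is $(1-X)^5$. We also give an exact criterion for the zero to be multiple, and deduce an upper bound complementing Kudla's lower bound for the order of vanishing of a Fourier coefficient.
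\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and a finite extension $F$ of $\QQ_p$, with uniformizer $\varpi$ and residue field of size $q$. We treat two cases in parallel. In case (H), lattices carry a Hermitian form for the unramified quadratic extension $E/F$. In case (Q), they carry a symmetric bilinear form, and we put $E=F$.

\subsection{History and motivation}

\subsubsection{Kudla's lower bound}
A nonsingular Fourier coefficient $E_T(s)$ of a Siegel Eisenstein series is a product of local factors. Kudla \cite{Kud97} attached to $T$ a finite set $\Diff(T)$ of places, namely those at which $T$ is not represented by the relevant local space. Each of them contributes a zero at the center, so
\begin{equation}\label{eq:kudla}
\ord_{s=0}E_T(s)\ge|\Diff(T)|.
\end{equation}
This is the reason that the central derivative of an incoherent Eisenstein series can be studied one prime at a time.

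\subsubsection{Proper intersections}
Gross and Keating \cite{GK93} computed the local intersection multiplicity of three modular correspondences. Comparison with Kitaoka's formula \cite{Kit83} identifies it with the central derivative of a ternary Siegel series. Kudla and Rapoport \cite{KR11} proved a Hermitian analog for zero-dimensional intersections of special divisors. In these situations the derivative is the length of a nonzero Artinian ring, so the local zero is simple.

\subsubsection{Improper intersections}
Terstiege \cite{Ter11,Ter13} treated improper intersections in rank three. Li and Zhang \cite{LZa,LZb} then identified the central derivative with a derived intersection number in every rank. For recent variants at other levels, see \cite{CZ26,HZ26}. Over function fields the higher derivatives have a geometric meaning too \cite{FYZ24}.

A derived intersection number is an Euler characteristic, and it can have either sign. So these theorems do not decide whether the derivative vanishes, or how many further derivatives vanish with it. Explicit formulas for Siegel series are available \cite{Kat99,IK22,CY20}, but they involve cancellation, and as far as we know no bound independent of the lattice has been extracted from them.

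\subsection{Formulation of the problem}
Let $L$ be an integral lattice of rank $n\ge1$. We use the following data, all defined in Section~\ref{sec:background}.
\begin{itemize}
\item The \emph{invariants} of $L$ are the nonzero valuations occurring in a diagonalization. Their number is the type $t(L)$, and their sum is $\val(L)$.
\item In case (Q) there is also a sign $s(L)\in\{0,\pm1\}$, taken relative to a fixed self-dual lattice $M$ of rank $n+1$.
\item The normalized Siegel series $\Den(X,L)\in\ZZ[X]$ has degree $\val(L)$. It satisfies a functional equation under $X\mapsto X^{-1}$, with a sign $w(L)$.
\end{itemize}
The series vanishes at $X=1$ exactly when $w(L)=-1$. In that case
\[ \ord(L):=\ord_{X=1}\Den(X,L) \]
is an odd number between $1$ and $\val(L)$.

\begin{question}[Central order of vanishing]\label{q:main}
What is $\ord(L)$? In particular, is it bounded independently of $L$, $n$ and $F$?
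\end{question}

\subsection{Results}

\subsubsection{The possible orders}

\begin{definition}[Exceptional lattices]
A lattice $L$ in case (Q) is \emph{exceptional} if $q=5$, its invariants are $(1,1,3)$, $s(L)=-1$, and its $\varpi$-modular Jordan component of rank two is isotropic.
\end{definition}

When $q=5$, exceptional lattices exist for every $n\ge4$, and for $n=3$ if $M$ is non-split. They all have $w(L)=-1$.

\begin{theorem}[The order is one or three]\label{thm:main}
Let $L$ be an integral lattice of any rank, in case (H) or (Q), with $w(L)=-1$. If $L$ is not exceptional, then
\[ \ord(L)\in\{1,3\}. \]
If $L$ is exceptional, then $\Den(X,L)=(1-X)^5$.
\end{theorem}

\subsubsection{Deciding between the orders}
Write $L=L^\flat\oplus\langle x\rangle$, where $x$ is a member of an orthogonal basis whose norm has the largest valuation. In Definition~\ref{def:A} we attach an explicit rational function $A(X)$ to $L^\flat$. It does not depend on $x$.

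\begin{theorem}[Criterion for a multiple zero]\label{thm:criterion}
Suppose $w(L)=-1$.
\begin{enumerate}
\item The zero is simple if $t(L)\le2$. In case (Q) it is also simple if $t(L)=3$ and $s(L)=1$.
\item In all other cases $A(1)$ is a $p$-adic unit, and
\[ \ord(L)>1\iff \val(L)=2A'(1)/A(1). \]
\item If $\ord(L)>1$, then $\val(L)\equiv2q-1\pmod{2q^2}$ in case (H), and $q\mid\val(L)$ in case (Q).
\item Multiple zeros occur for every $q$. In case (H) they occur for the invariants
\[ \bigl(1,\ b,\ 2(q+q^3+\dots+q^b)-b-2\bigr),\qquad b\ge1\text{ odd}. \]
In case (Q) they occur for suitable lattices with invariants $(1,1,q-2)$. So the smallest valuations permitted by (3) are attained.
\end{enumerate}
\end{theorem}

The two theorems together answer Question~\ref{q:main}. Part (1) is the known case of proper intersections. The vanishing in (4) can also be read off from the rank three formulas in \cite{Ter11,Ter13}, and we include it to show that our bounds are sharp. The main new statement is the upper bound of Theorem~\ref{thm:main}.

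\begin{remark}[Intersection numbers]
Li and Zhang prove that the intersection number $\Int(L)$ of the special divisors attached to a basis of $L$ equals $-\Den'(1,L)$. This is \cite{LZa} in case (H), and \cite{LZb} in case (Q) for $F=\QQ_p$. Theorem~\ref{thm:criterion} therefore decides when $\Int(L)=0$. For instance, if $L$ is integral and $\val(L)<q$, then $\Int(L)\neq0$.
\end{remark}

\subsubsection{An application to Eisenstein series}
Let $n\equiv3\pmod4$ and $k=(n+1)/2$. Consider the Siegel Eisenstein series of degree $n$ and level one,
\[ E(Z,s)=(\det Y)^{s/2}\sum_{(C,D)}\det(CZ+D)^{-k}\,|\det(CZ+D)|^{-s},\qquad Y=\operatorname{Im}Z, \]
whose center is $s=0$. Let $T$ be a positive definite half-integral matrix. Write $E_T(Y,s)$ for the corresponding Fourier coefficient, and $L_p$ for the $\ZZ_p$-lattice defined by $T$. Take $M$ to be split, and let $\Diff(T)$ be the set of odd primes with $w(L_p)=-1$.

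\begin{corollary}[An upper bound to accompany \eqref{eq:kudla}]\label{cor:global}
Suppose $\frac12\det(2T)$ is odd. Then for every $Y$,
\[ |\Diff(T)|\le\ord_{s=0}E_T(Y,s)\le3\,|\Diff(T)|+2, \]
and the term $+2$ may be dropped unless $L_5$ is exceptional. The first inequality is an equality if $p\nmid v_p(\det 2T)$ for all $p\in\Diff(T)$. For each $n\ge7$, the difference $\ord_{s=0}E_T(Y,s)-|\Diff(T)|$ is unbounded as $T$ varies.
\end{corollary}

We do not treat $p=2$ or ramified Hermitian forms. The first restriction accounts for the parity hypothesis in the corollary.

\subsubsection{Strategy}
The Siegel series can be written as $A(X)-X^{\val(L)}A(X^{-1})$. A zero of order at least five then forces the third logarithmic derivative of $A$ to vanish at $X=1$, a condition which no longer involves $x$. This number is a sum of large terms of both signs, so we study it $p$-adically. Modulo $q^2$, only $L^\flat$ and its minimal overlattices contribute, and the result is almost always visibly nonzero.

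\subsection{Roadmap}
Section~\ref{sec:background} fixes notation and states the two results on Siegel series that we quote. Section~\ref{sec:two-term} proves the two-term formula, and Section~\ref{sec:cumulants} translates it into a statement about logarithmic derivatives. The Hermitian and quadratic calculations occupy Sections~\ref{sec:H} and~\ref{sec:Q}. Section~\ref{sec:finale} assembles the proofs.

\section{General background}\label{sec:background}

\subsection{Notation}
\begin{itemize}
\item We write $v$ for the valuation with $v(\varpi)=1$, and $q_E=|O_E/\varpi|$. So $q_E=q^2$ in case (H), and $q_E=q$ in case (Q).
\item A \emph{lattice} is a free $O_E$-module of finite rank with a nondegenerate form $(\ ,\ )$, linear in the first variable. It is \emph{integral} if $L\subseteq L^\vee$.
\item An integral lattice has an orthogonal basis $(e_i)$. Its \emph{invariants} are the nonzero numbers among the $v((e_i,e_i))$, listed in increasing order. Their number is $t(L)$ and their sum is $\val(L)$.
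\item An \emph{overlattice} of $L$ always means an integral lattice $N\supseteq L$ in $L\otimes F$. We write $\ell(N/L)$ for the $O_E$-length of $N/L$, so that $\val(N)=\val(L)-2\ell(N/L)$. We call $N$ \emph{minimal} if $\ell(N/L)=1$.
\item Congruences between rational numbers are taken in $\ZZ_{(p)}$.
\end{itemize}

\begin{definition}[The sign $s$]
In case (Q), fix a self-dual lattice $M$ of rank $n+1$. Let $N$ be an integral lattice of rank at most $n$. The quotient of $N/\varpi N$ by its radical embeds in $M/\varpi M$, and by Witt's theorem its orthogonal complement is well defined up to isometry. Set $s(N)=0$ if this complement has odd dimension. Otherwise set $s(N)=1$ if it is split, and $s(N)=-1$ if it is not.
\end{definition}

Write $L=L_0\oplus\Lambda$, with $L_0$ self-dual and $\Lambda$ of rank $t(L)$. The overlattices of $L$ are the lattices $L_0\oplus\Lambda'$, where $\Lambda'$ is an overlattice of $\Lambda$. Hence an overlattice $N$ has $t(N)\le t(L)$, and if equality holds then $s(N)=s(L)$.

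\subsection{Siegel series}
Let $\alpha(N,L)$ denote the local density of representations of $L$ by $N$, and let $H$ be the hyperbolic plane. For $L$ of rank $n$, the polynomial $\Den(X,L)$ is characterized by
\[
\Den((-q)^{-j},L)=\frac{\alpha(\langle1\rangle^{n+j},L)}{\alpha(\langle1\rangle^{n+j},\langle1\rangle^n)},
\qquad
\Den(q^{-j},L)=\frac{\alpha(M\oplus H^j,L)}{\alpha(M\oplus H^j,\langle1\rangle^n)}
\]
for $j\ge0$, in cases (H) and (Q) respectively. Define the weights
\[
\mm(t,s;X)=
\begin{cases}
\displaystyle\prod_{0\le i<t}\bigl(1-(-q)^iX\bigr)&\text{in case (H)},\\[3ex]
\displaystyle\bigl(1+sq^{(t-1)/2}X\bigr)\prod_{0\le i<(t-1)/2}\bigl(1-q^{2i}X^2\bigr)&\text{in case (Q)}.
\end{cases}
\]
In case (H) the argument $s$ is to be ignored.

The first formula below is due to Cho and Yamauchi \cite{CY20} and, in the Hermitian case, to Li and Zhang. The second is due to Katsurada \cite{Kat99}, Ikeda \cite{Ike17} and Hironaka. We use them in the form given by Li and Zhang.

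\begin{theorem}[{\cite[\S3]{LZa}, \cite[\S3]{LZb}}]
For an integral lattice $L$ of rank $n$,
\begin{equation}\label{eq:CY}
\Den(X,L)=\sum_{N}X^{2\ell(N/L)}\,\mm(t(N),s(N);X),
\end{equation}
where $N$ runs over the overlattices of $L$. Moreover
\begin{equation}\label{eq:FE}
\Den(X,L)=w(L)\,X^{\val(L)}\Den(X^{-1},L),
\end{equation}
where $w(L)=\pm1$ depends only on the space $L\otimes F$ (and on $M$). In case (H), $w(L)=(-1)^{\val(L)}$.
\end{theorem}

\begin{lemma}[The central value]\label{lem:value}
If $w(L)=1$ then $\Den(1,L)>0$. If $w(L)=-1$ then every term of \eqref{eq:CY} vanishes at $X=1$.
\end{lemma}
\begin{proof}
Every weight is nonnegative at $X=1$ and has at most a simple zero there. If $w(L)=-1$, then $\Den(1,L)=0$ by \eqref{eq:FE}, which gives the second claim.

Suppose $w(L)=1$, and let $N$ be a maximal overlattice. Its weight equals $\Den(X,N)$, which vanishes to even order at $X=1$ because $w(N)=1$. So this weight is positive at $X=1$.
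\end{proof}

\subsection{Minimal overlattices}

\begin{lemma}[Counting minimal overlattices]\label{lem:count}
Let $N$ be an integral lattice. Its minimal overlattices correspond to the isotropic lines of a form on a $t(N)$-dimensional space over $O_E/\varpi$. The rank of this form is the number of invariants of $N$ equal to $1$. In case (Q), if $\val(N)\ge3$, the number of minimal overlattices is $\equiv1\pmod q$.
\end{lemma}
\begin{proof}
Let $W=(N^\vee\cap\varpi^{-1}N)/N$, with the form $\varpi(\ ,\ )\bmod\varpi$. A minimal overlattice is $N+O_Ey$, where $y$ is nonzero in $W$ and $(y,y)$ is integral. An orthogonal basis of $N$ shows that $W$ has the stated dimension and rank.

If $\val(N)\ge3$, then either $W$ has a nonzero radical, or $W$ is nondegenerate of dimension at least $3$. In case (Q), either alternative makes the number of zeros of the form divisible by $q$. This number is $1+(q-1)\nu$, where $\nu$ counts the isotropic lines.
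\end{proof}

\section{A two-term formula}\label{sec:two-term}

From now on write $L=L^\flat\oplus\langle x\rangle$ as in the introduction, and put
\[ a=v((x,x)),\qquad d=\val(L). \]
All invariants of $L^\flat$ are at most $a$, so $(L^\flat)^\vee\subseteq\varpi^{-a}L^\flat$.

\subsection{The function $A$}

\begin{definition}[$A(X)$]\label{def:A}
Let
\[
A(X)=\sum_{N}(q_EX^2)^{\ell(N/L^\flat)}\,\nn(N),\qquad
\nn(N)=\frac{\mm(t(N)+1,s(N);X)}{1-X^2},
\]
where $N$ runs over the overlattices of $L^\flat$.
\end{definition}

In case (H) we have
\begin{equation}\label{eq:nH}
\nn(N)=\frac1{1+X}\prod_{i=1}^{t(N)}\bigl(1-(-q)^iX\bigr).
\end{equation}
In case (Q) we have
\begin{equation}\label{eq:nQ}
\nn(N)=
\begin{cases}
(1-s(N)X)^{-1}&\text{if }t(N)=0,\\
1&\text{if }t(N)=1,\\
1+s(N)qX&\text{if }t(N)=2,
\end{cases}
\end{equation}
and $\nn(N)\in1+q^2\ZZ[X]$ if $t(N)\ge3$.

\subsection{The recursion}
The next lemma is a form of the induction formulas of Katsurada \cite{Kat99} and Terstiege \cite{Ter13}. Combining such a formula with the functional equation, as we do afterwards, is Katsurada's method. We give a proof in order to have both cases in a single normalization.

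\begin{lemma}[Scaling the last vector]\label{lem:recursion}
Let $L^+=L^\flat\oplus\langle\varpi x\rangle$. Then
\[ \Den(X,L^+)=X^2\Den(X,L)+(1-X^2)A(X). \]
\end{lemma}
\begin{proof}
Apply \eqref{eq:CY} to $L^+$. The overlattices containing $x$ contribute $X^2\Den(X,L)$. Put $z=\varpi x$ and $\gamma=(z,z)$, so that $v(\gamma)=a+2$. The remaining overlattices $\widetilde N$ satisfy $\widetilde N\cap Ez=O_Ez$.

Any lattice $\widetilde N\supseteq L^+$ with this last property has the form
\[ \widetilde N=\{y+f(y)z: y\in N\}+O_Ez, \]
where $N\supseteq L^\flat$ is its projection to $L^\flat\otimes F$, and $f\in\Hom(L^\flat,O_E)$ is extended linearly. Every pair $(N,f)$ arises, and $f$ is unique modulo $\Hom(N,O_E)$. Let $\ell=\ell(N/L^\flat)=\ell(\widetilde N/L^+)$. For the Haar probability measure on $\Hom(L^\flat,O_E)$, the set of $f$ giving a fixed $\widetilde N$ has measure $q_E^{-\ell}$.

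Fix $f$. We can write
\[ (y+f(y)z,\ y'+f(y')z)=((1+S)y,\ y') \]
with $S$ self-adjoint and $SL^\flat\subseteq\gamma(L^\flat)^\vee\subseteq\varpi L^\flat$. Since $p$ is odd, the binomial series defines a self-adjoint automorphism $g=(1+S)^{1/2}$ of the module $L^\flat$. The pairing above equals $(gy,gy')$. So if $\widetilde N$ is integral, then $gN$ is an overlattice of $L^\flat$.

Conversely, suppose $gN$ is an overlattice of $L^\flat$. Then $N\subseteq\varpi^{-a}L^\flat$, so
\[ (y+f(y)z,\ z)=\gamma f(y)\in\varpi O_E\qquad\text{for all }y\in N. \]
Hence $\widetilde N$ is integral, and $z$ lies in the radical of $\widetilde N/\varpi\widetilde N$. It follows that $t(\widetilde N)=t(gN)+1$ and $s(\widetilde N)=s(gN)$.

Thus, for each $f$, the sum of $q_E^\ell X^{2\ell}\mm(t(\widetilde N),s(\widetilde N);X)$ over the $N$ with $\widetilde N$ integral is $(1-X^2)A(X)$. Now integrate over $f$.
\end{proof}

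\begin{proposition}[Two-term formula]\label{prop:two-term}
Suppose $w(L)=-1$. Then
\begin{equation}\label{eq:two-term}
\Den(X,L)=A(X)-X^dA(X^{-1}).
\end{equation}
In case (Q), every self-dual overlattice of $L^\flat$ has sign $-1$. In both cases, all the $\nn(N)$ in Definition~\ref{def:A} lie in the ring
\[ R:=\ZZ_{(p)}\bigl[X,(1+X)^{-1}\bigr]. \]
\end{proposition}
\begin{proof}
The lattices $L$ and $L^+$ span the same space, and $\val(L^+)=d+2$. Apply \eqref{eq:FE} to $L^+$, then Lemma~\ref{lem:recursion} at $X^{-1}$, then \eqref{eq:FE} to $L$. This gives
\[ \Den(X,L^+)=\Den(X,L)+(1-X^2)X^dA(X^{-1}). \]
Comparing with Lemma~\ref{lem:recursion} and dividing by $1-X^2$ yields \eqref{eq:two-term}.

In case (Q), \eqref{eq:nQ} shows that the polar part of $A$ at $X=1$ is $r/(1-X)$, where $r$ is the sum of $q^{\ell(N/L^\flat)}$ over the self-dual overlattices of sign $1$. The right side of \eqref{eq:two-term} then has polar part $2r/(1-X)$. So $r=0$, and there are no such overlattices. The last claim now follows from \eqref{eq:nH} and \eqref{eq:nQ}.
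\end{proof}

\section{Logarithmic derivatives}\label{sec:cumulants}

We assume $w(L)=-1$ in Sections~\ref{sec:cumulants}--\ref{sec:Q}. Let $\delta=X\,\frac{d}{dX}$.

\begin{definition}[$\kappa_r$]
For a rational function $G$ which is regular and nonzero at $X=1$, define $\kappa_r(G)$ by
\[ \log\frac{G(e^u)}{G(1)}=\sum_{r\ge1}\kappa_r(G)\frac{u^r}{r!}. \]
Equivalently, $\kappa_r(G)$ is the value of $\delta^{r-1}(\delta G/G)$ at $X=1$.
\end{definition}

If $G(1)=1$ and $G_r=(\delta^rG)(1)$, then
\begin{equation}\label{eq:k3}
\kappa_1(G)=G_1,\qquad\kappa_3(G)=G_3-3G_1G_2+2G_1^3.
\end{equation}

\begin{lemma}[Reading off the order]\label{lem:order}
Suppose $A(1)\ne0$. Then $\ord(L)>1$ if and only if $d=2\kappa_1(A)$. If $\kappa_3(A)\ne0$, then $\ord(L)\in\{1,3\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:two-term} we have $\Den(e^u,L)=e^{du}A(e^{-u})\bigl(e^{\varphi(u)}-1\bigr)$ near $u=0$, where
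\[ \varphi(u)=\log\frac{A(e^u)}{A(e^{-u})}-du=\bigl(2\kappa_1(A)-d\bigr)u+\frac{\kappa_3(A)}3u^3+O(u^5). \]
So $\ord(L)$ is the order of vanishing of $\varphi$ at $0$.
\end{proof}

\begin{lemma}[$p$-adic expansion]\label{lem:expansion}
Let $G,U,V\in R$, and suppose $G\equiv1+qU+q^2V\pmod{q^3R}$. Then $G(1)$ is a $p$-adic unit, and for $r\ge1$,
\[ \kappa_r(G)\equiv q\,(\delta^rU)(1)+q^2\,\bigl(\delta^r(V-\tfrac12U^2)\bigr)(1)\pmod{q^3}. \]
In particular, $G\equiv1+qU\pmod{q^2R}$ implies $\kappa_r(G)\equiv q\,(\delta^rU)(1)\pmod{q^2}$.
\end{lemma}
\begin{proof}
Since $p$ is odd, evaluation at $X=1$ maps $R$ to $\ZZ_{(p)}$, and it sends $G$ to a unit. So it extends to $R[G^{-1}]$. This ring is stable under $\delta$, and in it
\[ \delta G/G\equiv q\,\delta U+q^2(\delta V-U\,\delta U)\pmod{q^3}. \]
Apply $\delta^{r-1}$ and evaluate.
\end{proof}

We also dispose of the lattices for which there is no cancellation.

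\begin{lemma}[Small type]\label{lem:small}
Suppose that $t(L)\le2$, or that we are in case (Q) with $t(L)=3$ and $s(L)=1$. Then $\ord(L)=1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:value}, all the weights in \eqref{eq:CY} vanish at $X=1$. In case (H), each is therefore $1-X$ or $(1-X)(1+qX)$. In case (Q), each is $1-X$, $1-X^2$ or $(1+qX)(1-X^2)$. All of these have negative derivative at $X=1$, so $\Den'(1,L)<0$.
\end{proof}

\section{The Hermitian case}\label{sec:H}

\subsection{The upper bound}

\begin{proposition}[Hermitian lattices of type at least three]\label{prop:H}
In case (H), suppose $t(L)\ge3$. Then $A(1)$ is a $p$-adic unit, and
\[ 2\kappa_1(A)\equiv2q-1\pmod{q^2},\qquad\kappa_3(A)\equiv q\pmod{q^2}. \]
\end{proposition}
\begin{proof}
Let $P=(1+X)A$. By \eqref{eq:nH},
\[ P(X)=\sum_N(qX)^{2\ell(N/L^\flat)}\prod_{i=1}^{t(N)}\bigl(1-(-q)^iX\bigr). \]
The terms with $N\neq L^\flat$ are divisible by $q^2$, and $t(L^\flat)\ge2$. Hence $P\equiv1+qX\pmod{q^2}$. Lemma~\ref{lem:expansion} shows that $P(1)$ is a unit and that $\kappa_r(P)\equiv q\pmod{q^2}$ for all $r$.

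Finally, $\log\frac{1+e^u}2=\frac u2+\log\cosh\frac u2$, and the last term is even. So $\kappa_1(A)=\kappa_1(P)-\frac12$ and $\kappa_3(A)=\kappa_3(P)$.
\end{proof}

\subsection{A family of triple zeros}\label{sec:H-example}
Suppose $L^\flat$ has invariants $(1,b)$ with $b$ odd. By Lemma~\ref{lem:count}, if $b\ge3$ it has a unique minimal overlattice, whose invariants are $(1,b-2)$. If $b=1$ it has $q+1$ minimal overlattices, all self-dual. Therefore
\begin{align*}
P(X)&=(1+qX)(1-q^2X)\sum_{j=0}^{(b-1)/2}(qX)^{2j}+(q+1)(qX)^{b+1}\\
&=h(X)+(qX)^{b+1}\bigl(q+1-h(X)\bigr),\qquad h(X):=\frac{1-q^2X}{1-qX}.
\end{align*}
Since $h(1)=q+1$ and $h'(1)=q/(1-q)$, we find
\[ \kappa_1(P)=\frac{q\,(1-q^{b+1})}{(1-q)(1+q)}=q+q^3+\dots+q^b. \]
Take $a=2\kappa_1(P)-b-2$, which is at least $b$. Then $d=a+b+1=2\kappa_1(A)$. This number is odd, so indeed $w(L)=-1$. Lemma~\ref{lem:order} and Proposition~\ref{prop:H} give $\ord(L)=3$.

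\section{The quadratic case}\label{sec:Q}

In this section we are in case (Q), and $L$ is not covered by Lemma~\ref{lem:small}. This means that
\begin{equation}\label{eq:remaining}
t(L^\flat)\ge3,\qquad\text{or}\qquad t(L^\flat)=2\ \text{ and }\ s(L^\flat)=-1.
\end{equation}
In both situations $A\equiv1\pmod{qR}$. By Lemma~\ref{lem:expansion},
\begin{equation}\label{eq:Qunit}
A(1)\text{ is a $p$-adic unit},\qquad\kappa_1(A)\equiv0\pmod q.
\end{equation}

\subsection{The case $\val(L^\flat)=2$}\label{sec:Q-two}
Here $L^\flat=L_0\oplus\Lambda$, where $\Lambda$ is $\varpi$-modular of rank two, and $s(L^\flat)=-1$.

If $\Lambda$ is anisotropic, then it has no proper overlattice, and $A=1-qX$. So $\kappa_3(A)\equiv-q\pmod{q^2}$, and in particular $\kappa_3(A)\ne0$.

Suppose $\Lambda$ is isotropic. Then $L^\flat$ has exactly two proper overlattices, each isometric to $L_0\oplus H$. Both have sign $-1$, since removing a hyperbolic plane from a non-split space leaves a non-split space. Thus
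\[ A(X)=1-qX+\frac{2qX^2}{1+X}=1+q\,\frac{X(X-1)}{X+1}, \]
and so
\[ A(e^u)=1+qe^u\tanh\tfrac u2=1+q\Bigl(\frac u2+\frac{u^2}2+\frac{5u^3}{24}\Bigr)+O(u^4). \]
Formula \eqref{eq:k3} gives
\begin{equation}\label{eq:five}
\kappa_1(A)=\frac q2,\qquad\kappa_3(A)=\frac{5q}4-\frac{3q^2}2+\frac{q^3}4=\frac{q(q-1)(q-5)}4.
\end{equation}
Since $d=a+2$, the zero is multiple exactly when $a=q-2$.

For this $L^\flat$, every $x$ with $a$ odd does give $w(L)=-1$. Indeed, $L$ then has an overlattice of valuation $1$ and sign $-1$, whose Siegel series is $1-X$. So the value $a=q-2$ produces a multiple zero for every $q$.

If $q\ne5$, this zero has order three by \eqref{eq:five}. If $q=5$, then $a=3$ and we have exactly the exceptional lattices. For these, \eqref{eq:two-term} gives
\begin{align*}
\Den(X,L)&=1-X^5+5\,\frac{(X-1)(X+X^4)}{X+1}\\
&=(1-X)(1-4X+6X^2-4X^3+X^4)=(1-X)^5.
\end{align*}

\subsection{The case $\val(L^\flat)\ge3$}\label{sec:Q-generic}
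Every minimal overlattice $N$ of $L^\flat$ now has $\val(N)\ge1$, so $\nn(N)\equiv1\pmod q$. By Lemma~\ref{lem:count}, the number of such $N$ is $\equiv1\pmod q$. Hence $A\equiv1+qU\pmod{q^2R}$, where
\[ U=\begin{cases}X^2&\text{if }t(L^\flat)\ge3,\\X^2-X&\text{if }t(L^\flat)=2.\end{cases} \]
Lemma~\ref{lem:expansion} gives $\kappa_3(A)\equiv8q$ or $7q\pmod{q^2}$ respectively. Since $q$ is odd, we conclude that $\kappa_3(A)\ne0$, except perhaps when $q=7$ and $t(L^\flat)=2$.

\subsection{The remaining case $q=7$}\label{sec:Q-seven}
Let $q=7$, and write $L^\flat=L_0\oplus\Lambda$, where $\Lambda$ has rank two and invariants $(c,b)$ with $b+c\ge3$. Recall that $s(L^\flat)=-1$. We now work modulo $q^3$, and write
\[ A\equiv1+q(X^2-X)+q^2V\pmod{q^3R}. \]
The value of $\delta^3\bigl(\frac12(X^2-X)^2\bigr)$ at $1$ is $\frac12(64-54+8)=9$. So Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:seven}
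\kappa_3(A)\equiv49\bigl((\delta^3V)(1)-1\bigr)\pmod{343}.
\end{equation}

By Lemma~\ref{lem:count}, $L^\flat$ has $1+\epsilon q$ minimal overlattices, where $\epsilon=0$ if $c=1$ and $\epsilon=1$ if $c\ge2$. Let $\nu$ of them have type $2$. These have $\nn=1-qX$, and the others have $\nn=1$. We may therefore take
\begin{equation}\label{eq:V}
V=\epsilon X^2-\nu X^3+X^4\sum_{\ell(N/L^\flat)=2}\nn(N).
\end{equation}
Note that $\nu$ is the number of minimal overlattices of $\Lambda$ for the rescaled form $\varpi^{-1}(\ ,\ )$. We will also need the values
\begin{equation}\label{eq:values}
\delta^r\Bigl(\frac{X^4}{1+X}\Bigr)(1)=\frac12,\ \frac74,\ 6,\ \frac{161}8\qquad\text{for }r=0,1,2,3,
\end{equation}
which follow from $(1+e^u)^{-1}=\frac12-\frac u4+\frac{u^3}{48}+O(u^5)$.

\subsubsection{Sub-case $b+c\ge5$}
The rescaled lattice has valuation at least $3$, so $\nu\equiv1\pmod q$. Each $N$ with $\ell(N/L^\flat)=2$ has positive valuation, so $\nn(N)\equiv1\pmod q$.

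To count these $N$, consider chains $L^\flat\subset N_1\subset N$ in which each lattice is a minimal overlattice of the previous one. Two applications of Lemma~\ref{lem:count} show that the number of chains is $\equiv1\pmod q$. Each $N$ lies in either $1$ or $q+1$ chains. So the number of $N$ is also $\equiv1\pmod q$, and
\[ V\equiv\epsilon X^2-X^3+X^4\pmod{qR}. \]

\subsubsection{Sub-case $(c,b)=(1,2)$}
The only proper overlattice has valuation $1$. So $V=0$.

\subsubsection{Sub-case $(c,b)=(2,2)$}
Here $\Lambda=\varpi\Lambda_0$ with $\Lambda_0$ self-dual. By Proposition~\ref{prop:two-term}, the overlattice $L_0\oplus\Lambda_0$ has sign $-1$. Since $L^\flat$ also has sign $-1$, the plane $\Lambda_0$ is hyperbolic. Hence $\nu=2$.

If $e,e'$ is a hyperbolic basis of $\Lambda_0$, the self-dual overlattices of $\Lambda$ are spanned by $\varpi^ie$ and $\varpi^{-i}e'$, for $i\in\{-1,0,1\}$. Thus
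\[ V=X^2-2X^3+\frac{3X^4}{1+X}. \]

\subsubsection{Conclusion for these three sub-cases}
Using \eqref{eq:values} and $161=7\cdot23$, we obtain the following values.
\begin{center}
\begin{tabular}{lcc}
\toprule
Invariants $(c,b)$ & $(\delta^3V)(1)$ is congruent to & Residue modulo $7$\\
\midrule
$b+c\ge5$, $c=1$ & $37$ & $2$\\
$b+c\ge5$, $c\ge2$ & $45$ & $3$\\
$(1,2)$ & $0$ & $0$\\
$(2,2)$ & $-46$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
None of the residues is $1$, so $\kappa_3(A)\neq0$ by \eqref{eq:seven}.

\subsubsection{Sub-case $(c,b)=(1,3)$}
Here \eqref{eq:seven} is inconclusive, and we compute exactly. There is a unique minimal overlattice, with invariants $(1,1)$. It has $\mu\in\{0,2\}$ self-dual overlattices. Hence
\[ A(X)=(1-7X)(1+7X^2)+49\mu\,\frac{X^4}{1+X}. \]
If $\mu=0$, then $2\kappa_1(A)=2\bigl(\frac76+\frac74\bigr)=\frac{35}6$ is not an integer. So $\ord(L)=1$ by Lemma~\ref{lem:order}.

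If $\mu=2$, then \eqref{eq:values} shows that $(\delta^rA)(1)=1,\ \frac{63}2,\ 168,\ \frac{2793}4$ for $r=0,1,2,3$. By \eqref{eq:k3},
\[ \kappa_3(A)=\frac{2793}4-3\cdot\frac{63}2\cdot168+2\Bigl(\frac{63}2\Bigr)^3=47334\ne0. \]

\section{Proofs of the main results}\label{sec:finale}

\subsection{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:small} handles the lattices of small type. For the other Hermitian lattices, Proposition~\ref{prop:H} shows that $A(1)$ and $\kappa_3(A)$ are nonzero, and Lemma~\ref{lem:order} applies.

The other quadratic lattices satisfy \eqref{eq:remaining}, and $A(1)\ne0$ by \eqref{eq:Qunit}. Sections~\ref{sec:Q-two}--\ref{sec:Q-seven} cover all of them, and show that one of the following holds:
\begin{itemize}
\item $\kappa_3(A)\neq0$, so that $\ord(L)\in\{1,3\}$;
\item $d\ne2\kappa_1(A)$, so that $\ord(L)=1$;
\item $L$ is exceptional, and $\Den(X,L)=(1-X)^5$. \qed
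\end{itemize}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Part (1) is Lemma~\ref{lem:small}. In the other cases $A(1)$ is a unit, by Proposition~\ref{prop:H} and \eqref{eq:Qunit}. Since $\kappa_1(A)=A'(1)/A(1)$, part (2) follows from Lemma~\ref{lem:order}.

For (3), a multiple zero forces $d=2\kappa_1(A)$. In case (H) this gives $d\equiv2q-1\pmod{q^2}$, and $d$ is odd. In case (Q) it gives $q\mid d$ by \eqref{eq:Qunit}.

Part (4) was proved in Sections~\ref{sec:H-example} and~\ref{sec:Q-two}. The Hermitian example with $b=1$ has valuation $2q-1$, and the quadratic example has valuation $q$. \qed

\subsection{Proof of Corollary~\ref{cor:global}}
The classical formula for the Fourier coefficient (see \cite{Shi83,Kat99}) reads
\[ E_T(Y,s)=\frac{W_T(Y,s)}{\zeta(k+s)\prod_{i=1}^{k-1}\zeta(2i+2s)}\prod_{p\text{ odd}}\Den(p^{-s},L_p). \]
The polynomial factor at $2$ is $1$, because $\frac12\det(2T)$ is odd. The archimedean factor $W_T(Y,s)$ is holomorphic and nonzero at $s=0$, because $T$ is positive definite and $k>(n-1)/2$; see \cite{Shi82}. The zeta factors are finite and nonzero at $s=0$, because $k\ge2$. Lemma~\ref{lem:value} now gives
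\[ \ord_{s=0}E_T(Y,s)=\sum_{p\in\Diff(T)}\ord(L_p). \]
The two inequalities follow from Theorem~\ref{thm:main}, and the condition for equality from Theorem~\ref{thm:criterion}(3).

Finally, let $n\ge7$, and let $\Sigma$ be a finite set of odd primes. For each $p\in\Sigma$, choose a lattice of rank $n$ with a multiple zero, as in Section~\ref{sec:Q-two}. The sign $-1$ required there can be arranged by the choice of the self-dual part $L_0$, which is nonzero. At $2$, choose a half-integral matrix $T_2$ with $\frac12\det(2T_2)$ odd.

These local conditions persist under congruences modulo a suitable integer $m$. So the Chinese remainder theorem provides a half-integral matrix $T$ satisfying all of them. Adding a large multiple of $m\cdot\mathrm{id}_n$ makes it positive definite. For this $T$ we have $\ord_{s=0}E_T(Y,s)-|\Diff(T)|\ge2|\Sigma|$. \qed

\end{document}
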